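\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Koszul algebras from cell complexes]{Koszul Algebras from Cell Complexes:\\ a Short Proof by Minimal Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassidy, Phan and Shelton attached cohomology groups $H_X(n,k)$ to a finite regular CW complex $X$, and showed that these groups decide whether a quadratic algebra built from the face poset of $X$ is Koszul. We give a short proof of their theorem. The quadratic dual is a monoid algebra, and its minimal free resolution can be written down from the cellular cocycles of the closed cells of $X$. The resolution splits into finite complexes, one for each element of the monoid, and this makes its exactness evident. The groups $H_X(n,k)$ with $k<n<\dim X$ appear as the off-diagonal Ext groups.
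\end{abstract}

\maketitle

\section{Introduction}

The factorization of noncommutative polynomials led Gelfand, Retakh and Wilson \cite{GRW} to the algebras $Q_n$ and later, with Serconek \cite{GRSW}, to a \emph{splitting algebra} $A(\Gamma)$ for each finite ranked poset $\Gamma$. The generators of $A(\Gamma)$ are the edges of the Hasse diagram. Its relations say that the polynomial $(t-e_1)\cdots(t-e_n)$ attached to a directed path depends only on the two ends of the path. Boolean lattices give the algebras $Q_n$, which were proved Koszul in \cite{SW} and \cite{Pi}.

When $\Gamma$ is uniform, $A(\Gamma)$ has a quadratic associated graded algebra $G(\Gamma)$, whose quadratic dual is denoted $R(\Gamma)$. Cassidy, Phan and Shelton \cite{CPS} determined when $R(\Gamma)$ is Koszul for two posets coming from a regular CW complex $X$. One is the face poset $\bar P(X)$, with a least element adjoined. The other is $\hat P(X)$, which has a greatest element as well. We reprove their results, over an arbitrary field $F$.

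\begin{thm}\label{main1}{\rm (See Theorem \ref{bar})}
The algebras $R(\bar P(X))$ and $A(\bar P(X))$ are Koszul for every finite regular CW complex $X$.
\end{thm}

The simplicial case was also obtained in \cite{RSW2}. The central result of \cite{CPS}, Theorem 5.3 there, concerns $\hat P(X)$. It is stated in terms of groups $H_X(n,k;F)$ whose definition we recall in Section \ref{topology}.

\begin{thm}\label{main2}{\rm (See Theorem \ref{hat})}
Let $X$ be a finite regular CW complex of dimension $d$, pure and connected by $(d-1)$-faces. Then $R(\hat P(X))$ is Koszul if and only if $H_X(n,k;F)=0$ whenever $0\le k<n<d$. In that case $A(\hat P(X))$ is Koszul too.
\end{thm}

The original proof works inside $R(\Gamma)$. It derives a criterion for Koszulity from annihilators, recasts the criterion cohomologically, and identifies the resulting complexes with topological ones by induction on dimension. Sadofsky and Shelton \cite{SS} then restated the theorem in terms of local homology. Kloefkorn and Shelton \cite{KS} extended it, using the criterion of \cite{CPS}, to the statement that $\Gamma$ is Cohen--Macaulay exactly when it is uniform and $R(\Gamma)$ is Koszul.

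The shortest earlier treatment known to us, and the closest to ours, is that of Shelton \cite{Sh}. He builds a nonminimal resolution over the associated graded algebra, indexed by chains of $\Gamma$. Its exactness is proved by a contracting homotopy, which is defined using the basis theorem of \cite{GRSW} and verified in five cases. This expresses Ext as the cohomology of certain order complexes. To reach Theorem \ref{main2} one must still compute that cohomology and compare it with $H_X(n,k;F)$.

Our proof needs no basis theorem, contracting homotopy or order complex. The algebra $G(\Gamma)$ is the algebra of a monoid $M$. We observe that the descending words which divide a given $w\in M$ on the right are indexed by the lower ideal of a single element of $\Gamma$, truncated by rank (Lemma \ref{head}). Consequently a complex of vector spaces which is exact below each element of $\Gamma$ lifts to a free resolution (Theorem \ref{resolution}). For a face poset, the complex defining $H_X(n,k;F)$ is the dual of such a complex (Lemma \ref{cell}). The resolution is minimal, so both implications of Theorem \ref{main2} are read off at once.

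Several ideas are borrowed. Resolving over $G(\Gamma)$ is Shelton's idea, and our elements $u(x,k)$ and blocks correspond to the monomials of \cite{GRSW} and \cite{Sh}. Testing exactness one monomial at a time is the method of Bayer and Sturmfels \cite{BS} for commutative monomial ideals; see also \cite{PV}, which supplies the word ``frame'', and \cite{CT}. The dimension shifting in Section \ref{topology} is dual to that in \cite[Section 4]{CPS}. We prove all that we use of these ideas.

Section \ref{posets} fixes notation and lists the background we assume. Section \ref{algebra} constructs the resolution, and Section \ref{topology} supplies its topological input. Section \ref{proofs} proves the two theorems and recovers the topological corollaries of \cite{CPS} and the main theorem of \cite{SS}.

\section{Ranked posets and their algebras}\label{posets}

Posets and CW complexes are finite and nonempty. Homology and cohomology have coefficients in $F$.

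A poset $\Gamma$ with least element $\bar 0$ is \emph{ranked} if, for each $x$, the maximal chains of $\Gamma_x=[\bar 0,x]$ have a common length $\rk(x)$. Put $\Gamma'=\Gamma\setminus\{\bar 0\}$ and $|x|=\rk(x)-1$, and write $x\to y$ if $x$ covers $y$. Call two elements \emph{adjacent} if they cover a common element. Then $\Gamma$ is \emph{uniform} if, for each $x\in\Gamma'$, the elements covered by $x$ form a connected graph under adjacency.

\begin{defn}
The algebra $R(\Gamma)$ has generators $r_x$ for $x\in\Gamma'$, and relations
\[
r_xr_y=0\quad\text{unless } x\to y,\qquad\qquad r_x\sum_{y\in\Gamma',\ x\to y}r_y=0 .
\]
Its quadratic dual $G=G(\Gamma)$ therefore has generators $x\in\Gamma'$ and relations
\begin{equation}\label{move}
xy=xz\qquad\text{whenever } x\to y \text{ and } x\to z .
\end{equation}
Thus $G$ is the algebra of the monoid $M$ presented by \eqref{move}.
\end{defn}

A connected graded algebra is \emph{Koszul} if $\Tor_{p,q}(F,F)=0$ for $p\ne q$, where $p$ is the homological degree and $q$ the internal degree. We use the following standard facts \cite[Chapters 1 and 2]{PP}. For a quadratic algebra this vanishing holds automatically when $p\le 2$, and $\Tor_{p,p}(F,F)$ is dual to the degree $p$ part of the quadratic dual. A quadratic algebra is Koszul if and only if its dual is.

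One further fact serves only to pass to $A(\Gamma)$. For uniform $\Gamma$, the associated graded algebra of $A(\Gamma)$ under the rank filtration is $G(\Gamma)$ \cite[Proposition 3.6]{RSW1}; this is how $R(\Gamma)$ is introduced in \cite{CPS}. (The Koszulity claim of \cite{RSW1} was withdrawn, but this presentation is unaffected.) Hence $A(\Gamma)$ is Koszul whenever $R(\Gamma)$ is \cite[Chapter 4, Theorem 7.1]{PP}.

Now let $X$ be a regular CW complex of dimension $d$, with oriented cells. The closure $X_\beta$ of a cell $\beta$ is a subcomplex homeomorphic to a closed ball. Order the cells by inclusion of closures and adjoin $\bar 0$ to obtain $\bar P(X)$. This poset is ranked, with $|\beta|=\dim\beta$. The incidence number $[\beta:\gamma]$ is $\pm1$ if $\beta\to\gamma$, and is $0$ otherwise \cite[Chapter IX]{Ma}.

The complex $X$ is \emph{pure} if every cell lies in a closed $d$-cell. Adjoining a greatest element $\bar 1$ then gives a ranked poset $\hat P(X)$ with $|\bar 1|=d+1$. A pure complex is \emph{connected by $(d-1)$-faces} if any two $d$-cells are joined by a sequence of $d$-cells in which consecutive terms share a $(d-1)$-cell.

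\begin{lemma}
The poset $\bar P(X)$ is uniform. So is $\hat P(X)$, if $X$ is pure and connected by $(d-1)$-faces.
\end{lemma}

\begin{proof}
At $\bar 1$ the condition is the hypothesis, and at cells of dimension at most $1$ it is trivial. If it failed at a cell $\beta$ of dimension $n\ge2$, the cellular boundary of $\beta$ would split into two nonzero cycles with disjoint supports. This is impossible, since $H_{n-1}(S^{n-1})=F$.
\end{proof}

\section{Algebraic results}\label{algebra}

In this section $\Gamma$ is uniform. A word $x_0x_1\cdots x_s$ in the letters $\Gamma'$ is \emph{descending} if $x_0\to x_1\to\cdots\to x_s$.

\begin{lemma}\label{u}
For $0\le k\le|x|$, all descending words $x_0\cdots x_s$ with $x_0=x$ and $|x_s|=k$ represent the same element $u(x,k)$ of $M$.
\end{lemma}

\begin{proof}
We induct on $s=|x|-k$. The case $s=0$ is trivial and the case $s=1$ is \eqref{move}. For $s\ge2$, each such word represents $x\,u(y,k)$ for some $y$ covered by $x$. If two such elements $y,y'$ both cover $z$, then
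\[
x\,u(y,k)=xy\,u(z,k)=xy'\,u(z,k)=x\,u(y',k).
\]
Uniformity finishes the proof.
\end{proof}

Choosing a descending word that passes through $y$, we get
\begin{equation}\label{factor}
u(x,k)=u(x,|y|+1)\,u(y,k)\qquad\text{for } y<x,\ |y|\ge k .
\end{equation}

Two words are equal in $M$ when they are joined by \emph{moves}, each of which applies \eqref{move} to two consecutive letters. A move preserves the rank of the letter in each position. So $M\setminus\{1\}$ is the disjoint union of the sets $M_k$ of elements whose last letter $y$ has $|y|=k$. Erasing the last letter turns a move into a move or an equality, so $M$ is right cancellative. In particular, $G\,u(x,k)$ is a free left $G$-module on one generator of degree $|x|-k+1$.

\begin{lemma}\label{head}
For each $w\in M_k$ there is an element $h(w)\in\Gamma'$, with $|h(w)|\ge k$, such that for all $x$ with $|x|\ge k$,
\[
w\in M\,u(x,k)\quad\Longleftrightarrow\quad x\le h(w).
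\]
\end{lemma}

\begin{proof}
Cut a word for $w$ into blocks, reading from left to right. The first letter opens a block, and the letter that opens a block is its \emph{head}. A later letter joins the current block if it lies below the head and its rank is one less than that of the preceding letter. Otherwise it opens a new block.

If $y$ directly follows $x$ and $x\to y$, then $y$ joins the block of $x$. Hence a move changes neither the cuts nor the heads, and we may define $h(w)$ to be the head of the last block. For the same reason, a descending word at the end of $w$ lies inside the last block. This proves $\Rightarrow$.

By \eqref{factor}, $u(h,|y|+1)\,y=u(h,|y|)$ for $y<h$. Applying this letter by letter shows that the last block equals $u(h(w),k)$. Now \eqref{factor} proves $\Leftarrow$.
\end{proof}

\begin{defn}
Let $k\ge 0$. A \emph{$k$-frame} on $\Gamma$ is a finite-dimensional chain complex $(D,\partial)$ of vector spaces, with a graded decomposition
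\[
D=F\oplus\bigoplus_{|x|\ge k}Z_x ,
\]
where $F$ lies in degree $k-1$ and each $Z_x$ lies in degrees at least $k$. For each $x$ with $|x|\ge k$ we require that
\begin{enumerate}
\item $\partial Z_x$ is contained in $D_{<x}:=F\oplus\bigoplus_{y<x}Z_y$, and
\item the subcomplex $D_{\le x}:=D_{<x}\oplus Z_x$ is exact.
\end{enumerate}
\end{defn}

\begin{thm}\label{resolution}
Choose a $k$-frame on $\Gamma$ for every $k\ge 0$, with summands $Z^k_x$. Then $\bigoplus_{p\ge1}\Tor^G_p(F,F)$ is isomorphic to $\bigoplus_{k,x}Z^k_x$, with the degree $n$ part of $Z^k_x$ placed in bidegree
\[
(p,q)=(n-k+1,\ |x|-k+1).
\]
In particular, $R(\Gamma)$ is Koszul if and only if every $Z^k_x$ is concentrated in degree $|x|$.
\end{thm}

\begin{proof}
The span $I_k$ of $M_k$ is a left ideal, and $G_+=\bigoplus_kI_k$. Fix $k$ and let $D$ be the $k$-frame. Inside the complex of left $G$-modules $(G\otimes D,\,1\otimes\partial)$, consider the submodule
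\[
K=(I_k\otimes F)\ \oplus\ \bigoplus_{|x|\ge k}G\,u(x,k)\otimes Z^k_x .
\]
Sorting by elements of $M$ and using Lemma \ref{head}, we find
\[
K=\bigoplus_{w\in M_k}w\otimes D_{\le h(w)} .
\]
So $K$ is an exact subcomplex, that is, a graded free resolution of $I_k$. It is minimal by (1), because $u(x,k)\in G_+u(y,k)$ for $y<x$. Summing over $k$ and splicing with $G\to F$ gives the minimal free resolution of $F$. Its generators $u(x,k)\otimes z$ have the stated bidegrees.
\end{proof}

\begin{rmk}\label{extend}
Frames can be built one element at a time. Let $x$ be maximal in $\Gamma$ with $|x|\ge k$, and let $D$ be a $k$-frame on $\Gamma\setminus\{x\}$. Put
\[
(Z_x)_{n+1}=H_n(D_{<x}),
\]
and let $\partial$ send a basis of $Z_x$ to representing cycles. This kills the homology of $D_{<x}$ and creates no new cycles, so it extends $D$ to a $k$-frame on $\Gamma$.
\end{rmk}

Thus frames always exist. Since they restrict to frames on each $\Gamma_x$, Theorem \ref{resolution} also gives \cite[Theorem 1.3]{CPS}: the algebra $R(\Gamma)$ is Koszul if and only if all the $R(\Gamma_x)$ are.

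\section{Some chain complexes attached to regular CW complexes}\label{topology}

Let $X$ be a regular CW complex. We first recall the groups of \cite[Section 4]{CPS}. The space $C_X(n,k)$ has a basis of symbols $v(\beta,\alpha)$, where $\alpha\le\beta$ are cells of dimensions $k$ and $n$ respectively. It carries the commuting differentials
\[
d_Xv(\beta,\alpha)=\sum_\gamma[\gamma:\beta]\,v(\gamma,\alpha),\qquad
\hat d_Xv(\beta,\alpha)=\sum_\gamma[\alpha:\gamma]\,v(\beta,\gamma).
\]
Let $L_X(n,k)=C_X(n,k)/\hat d_XC_X(n,k+1)$. By definition, $H_X(n,k;F)$ is the $n$th cohomology of $(L_X(\cdot,k),d_X)$.

We work with the dual complexes. Write $C^k$ and $Z^k$ for cellular cochains and cocycles. The duals of $C_X(n,k)$ and $L_X(n,k)$ are
\[
E^k_n=\bigoplus_{\dim\beta=n}\beta\otimes C^k(X_\beta)
\quad\supset\quad
D^k_n=\bigoplus_{\dim\beta=n}\beta\otimes Z^k(X_\beta),
\]
with differential $\partial(\beta\otimes\phi)=\sum_\gamma[\beta:\gamma]\,\gamma\otimes\phi|_{X_\gamma}$. Hence
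\[
H_n(D^k)\cong H_X(n,k;F)^* .
\]
Since closed cells are contractible, $D^0$ is the cellular chain complex of $X$, and the coboundary maps of the $X_\beta$ give exact sequences of complexes
\begin{equation}\label{ses}
0\to D^k\to E^k\to D^{k+1}\to0 .
\end{equation}

The middle term computes local homology, by a standard retraction argument (compare \cite{SS}).

\begin{lemma}\label{local}
Choose a point $a_\alpha$ in each open $k$-cell $\alpha$. Then
\[
H_n(E^k)\cong\bigoplus_{\dim\alpha=k}H_n(X,\,X\setminus a_\alpha).
\]
\end{lemma}

\begin{proof}
Let $Y_\alpha$ be the subcomplex of cells $\gamma\not\ge\alpha$. Sorting the basis of $E^k$ by $\alpha$ gives $E^k=\bigoplus_\alpha C_*(X,Y_\alpha)$. It remains to deformation retract $X\setminus a_\alpha$ onto $Y_\alpha$.

For any point $a$ of a closed ball $B$, the space $B\setminus a$ strongly deformation retracts onto $\partial B\setminus a$. Indeed, if $a$ is interior we project radially, and otherwise the pair is a closed half-space and its boundary. Apply this to the balls $X_\gamma$ with $\gamma\ge\alpha$, one at a time in order of decreasing dimension, extending each retraction by the identity.
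\end{proof}

Augment $D^k$ by the map $\varepsilon:D^k_k\to F$ given by $\alpha\otimes\phi\mapsto\phi(\alpha)$. The cocycle condition says that $\varepsilon\partial=0$. Let $\tilde D^k$ be the resulting complex, with $F$ in degree $k-1$.

\begin{lemma}\label{cell}
The complex $\tilde D^k$ is a $k$-frame on $\bar P(X)$, with summands $Z^k_\beta=\beta\otimes Z^k(X_\beta)$ concentrated in degree $|\beta|$.
\end{lemma}

\begin{proof}
Condition (1) is clear. The subcomplex $\tilde D^k_{\le\beta}$ is the complex $\tilde D^k$ of $X_\beta$, so for (2) we may assume that $X=X_\beta$ and $k\le\dim\beta$. For $j<k$, the $j$-cells lie on the boundary of this ball, where local homology vanishes. So $E^j$ is exact, and \eqref{ses} gives
\[
H_n(D^k)\cong H_{n-1}(D^{k-1})\cong\cdots\cong H_{n-k}(D^0)=H_{n-k}(X_\beta).
\]
This is $F$ for $n=k$ and $0$ otherwise. As $\varepsilon$ is onto, $\tilde D^k$ is exact.
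\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{thm}\label{bar}
For every regular CW complex $X$, the algebra $R(\bar P(X))$ is Koszul.
\end{thm}

\begin{proof}
Apply Theorem \ref{resolution} to the frames of Lemma \ref{cell}.
\end{proof}

\begin{thm}\label{hat}
Let $X$ be a regular CW complex of dimension $d$, pure and connected by $(d-1)$-faces, and let $G=G(\hat P(X))$. Then
\[
\Ext_G^{\,n-k+2,\ d-k+2}(F,F)\cong H_X(n,k;F)\qquad\text{for } 0\le k<n<d,
\]
and every other $\Ext^{p,q}_G(F,F)$ with $p\ne q$ is zero. Thus $R(\hat P(X))$ is Koszul if and only if all these groups $H_X(n,k;F)$ vanish.
\end{thm}

\begin{proof}
For $0\le k\le d+1$, extend the frame $\tilde D^k$ to $\hat P(X)$ as in Remark \ref{extend}, so that $(Z^k_{\bar 1})_{n+1}=H_n(\tilde D^k)$. By Theorem \ref{resolution}, the cells of $X$ contribute to $\Tor^G(F,F)$ only on the diagonal, while $\bar 1$ contributes $H_n(\tilde D^k)$ in bidegree
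\[
(p,q)=(n-k+2,\ d-k+2).
\]
This contribution is zero for $n>d$ and is on the diagonal for $n=d$. If $n<d$ and $n\le k$, then $p\le2$ and $p\neq q$, so it is zero because $G$ is quadratic. In the remaining range $k<n<d$ it is $H_n(D^k)=H_X(n,k;F)^*$. Dualizing gives the result.
\end{proof}

Theorems \ref{main1} and \ref{main2} now follow, the assertions about $A(\Gamma)$ coming from Section \ref{posets}. The rest of the paper draws consequences. The first is \cite[Corollary 5.8]{CPS}, in the topologically invariant form proved in \cite{SS}.

\begin{cor}\label{invariant}
Let $X$ be as in Theorem \ref{hat}. Then $R(\hat P(X))$ is Koszul if and only if
\begin{enumerate}
\item[(a)] $H^n(X)=0$ for $0<n<d$, and
\item[(b)] $H_n(X,X\setminus a)=0$ for all $a\in X$ and all $n<d$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (b) says that $H_n(E^k)=0$ for all $k$ and all $n<d$. From \eqref{ses} we have exact sequences
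\[
H_n(D^k)\to H_n(E^k)\to H_n(D^{k+1})\to H_{n-1}(D^k)\to H_{n-1}(E^k).
\]
If (a) and (b) hold and $k<n<d$, these embed $H_n(D^k)$ in $H_{n-k}(D^0)=0$. So the algebra is Koszul.

Conversely, suppose that $H_n(D^k)=0$ for $k<n<d$. The case $k=0$ is (a). For (b), let $n<d$. If $n<k$, then $E^k_n=0$. If $n=k$, then $H_n(E^k)=0$ because, by purity, each $k$-cell is a face of a $(k+1)$-cell. If $n>k+1$, then $H_n(E^k)$ lies between two zeros. Finally, the proof of Theorem \ref{hat} shows that $H_j(\tilde D^j)=0$, and so $H_j(D^j)=F$, for $j<d$. For $n=k+1$ the sequence therefore reads $0\to H_n(E^k)\to F\to F\to0$, and again $H_n(E^k)=0$.
\end{proof}

The next statement contains all three parts of \cite[Theorem 1.2]{CPS}.

\begin{cor}
Let $X$ be as in Theorem \ref{hat}. If $R(\hat P(X))$ is Koszul, then $H^n(X)=0$ for $0<n<d$. Conversely, this vanishing makes $R(\hat P(X))$ and $A(\hat P(X))$ Koszul if $d=2$, or if $X$ is a manifold with or without boundary.
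\end{cor}

\begin{proof}
The first assertion is (a) above. When $d=2$, the only group in Theorem \ref{hat} is $H_X(1,0;F)=H^1(X)$. Manifolds, with or without boundary, satisfy (b).
\end{proof}

\begin{rmk}
The isomorphism \cite[Theorem 5.2(2)]{CPS}, on which the original proof rests, also follows. Let $R=R(\bar P(X))$, and define a linear map $R_+\to\bigoplus_{n,k}L_X(n,k)$ by
\[
r_{x_0}\cdots r_{x_s}\longmapsto[x_0:x_1]\cdots[x_{s-1}:x_s]\;v(x_0,x_s),
\]
with value $0$ on words that are not descending. A relation $r_x\sum_yr_y$ followed by a letter $r_z$ goes to zero because $\sum_y[x:y][y:z]=0$. The same relation at the end of a word goes to a multiple of $\hat d_Xv(x_0,x)$. So the map is well defined. It is onto, and it carries left multiplication by $\sum_xr_x$ to $d_X$. It is bijective because Theorem \ref{resolution} gives $\dim R_p=\sum_k\dim D^k_{k+p-1}$ for $p\geq1$.
\end{rmk}

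We close by measuring the failure of Koszulity in \cite[Example 5.9]{CPS}.

\begin{example}
Glue two tetrahedra along a triangle. Then identify the two edges that join a chosen vertex $\zeta$ of this triangle to the two apexes. The resulting complex $X$ is contractible, so $H_X(1,0;F)=H_X(2,0;F)=0$, and \eqref{ses} gives $H_2(D^1)\cong H_2(E^0)$. The link of $\zeta$ is homotopy equivalent to a circle, and the other three vertex links are contractible. By Lemma \ref{local}, $H_X(2,1;F)=F$. So $G(\hat P(X))$ has exactly one nonzero Ext group off the diagonal, namely $\Ext^{3,4}(F,F)=F$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{CPS} T. Cassidy, C. Phan and B. Shelton, \emph{Noncommutative Koszul algebras from combinatorial topology}, arXiv:0811.3450.

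\bibitem{CT} T. B. P. Clark and A. Tchernev, \emph{Minimal free resolutions of monomial ideals and of toric rings are supported on posets}, arXiv:1510.01962.

\bibitem{GRSW} I. Gelfand, V. Retakh, S. Serconek and R. L. Wilson, \emph{On a class of algebras associated to directed graphs}, Selecta Math. (N.S.) \textbf{11} (2005), 281--295.

\bibitem{GRW} I. Gelfand, V. Retakh and R. L. Wilson, \emph{Quadratic linear algebras associated with factorizations of noncommutative polynomials and noncommutative differential polynomials}, Selecta Math. (N.S.) \textbf{7} (2001), 493--523.

\bibitem{KS} T. Kloefkorn and B. Shelton, \emph{Splitting algebras: Koszul, Cohen--Macaulay and numerically Koszul}, arXiv:1207.1330.

\bibitem{Ma} W. S. Massey, \emph{A Basic Course in Algebraic Topology}, Graduate Texts in Mathematics 127, Springer, 1991.

\bibitem{PV} I. Peeva and M. Velasco, \emph{Frames and degenerations of monomial resolutions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2029--2046.

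\bibitem{Pi} D. Piontkovski, \emph{Algebras associated to pseudo-roots of noncommutative polynomials are Koszul}, Internat. J. Algebra Comput. \textbf{15} (2005), 643--648.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{RSW1} V. Retakh, S. Serconek and R. L. Wilson, \emph{On a class of Koszul algebras associated to directed graphs}, J. Algebra \textbf{304} (2006), 1114--1129; arXiv:math/0508303.

\bibitem{RSW2} V. Retakh, S. Serconek and R. L. Wilson, \emph{Koszulity of splitting algebras associated with cell complexes}, arXiv:0810.1241.

\bibitem{SS} H. Sadofsky and B. Shelton, \emph{The Koszul property as a topological invariant and measure of singularities}, arXiv:0911.2541.

\bibitem{SW} S. Serconek and R. L. Wilson, \emph{The quadratic algebras associated with pseudo-roots of noncommutative polynomials are Koszul algebras}, J. Algebra \textbf{278} (2004), 473--493.

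\bibitem{Sh} B. Shelton, \emph{Splitting algebras II: the cohomology algebra}, arXiv:1208.2202.

\end{thebibliography}

\end{document}
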